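\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Proof}{\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Az}{A\langle z\rangle}
\newcommand{\Ah}{\widehat A}
\newcommand{\cS}{{\cal S}}

\title{On low-rank values of noncommutative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nonconstant noncommutative polynomial over a perfect field
takes, on matrices of every size, a value whose rank is bounded in terms of
the degree and the characteristic alone. This answers a question of
Makar-Limanov. We
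find a zero of the polynomial in a completed Weyl algebra. The required
matrices are truncations of this zero.
\end{abstract}

\section{Introduction}

A nonconstant commutative polynomial has a zero over an algebraically closed
field $k$. For a polynomial $f$ in noncommuting variables one looks for zeros
in matrices, and there may be none. In characteristic zero this happens for
$f=x_1x_2-x_2x_1-1$, as the trace shows. Nevertheless, this $f$ has a zero in
the Weyl algebra, and truncating the operators $d/dt$ and $t$ gives matrices
of any size on which $f$ has rank one.

Denote by $r_N(f)$ the least rank of a value of $f$ on $N\times N$ matrices
over $k$. Makar-Limanov asked whether $r_N(f)$ stays bounded as $N\to\infty$,
for every nonconstant $f$. This is the opening question of \cite{RV}; see also
\cite[Section 4.3]{KMRY}. Its weaker, asymptotic form says that $r_N(f)/N$ can
be made arbitrarily small (see \cite[Conjecture 6.1]{V} and \cite{BV}).

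Several results point in this direction. In characteristic zero Makar-Limanov
\cite{ML} constructed a skew field of generalized series, modelled on the Weyl
algebra, in which every nontrivial polynomial equation has a solution (see
also \cite{K}). Rowen and Vishne \cite{RV} found triangular values of $f$ with
all but a bounded number of diagonal entries prescribed. This controls the
eigenvalues of a value but not its rank. Recently Yan, Shen and Yang
\cite{YSY} proved the asymptotic form over algebraically closed fields of
characteristic zero. To our knowledge, boundedness has been open in every
characteristic.

In this paper we show that the answer is positive. More precisely, {\em for
every $D$ and every characteristic $p\ge0$ there is a number $C$ such that
$r_N(f)\le C$ for all $N$, all perfect fields of characteristic $p$, and all
nonconstant $f$ of degree at most $D$} (Theorem \ref{main}). This includes the
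algebraically closed fields, the finite fields, and all fields of
characteristic zero. The main step is Theorem \ref{root}, which gives a zero of
$f$ in ordinary Laurent series in one shift operator. Such series are infinite
matrices with finitely many nonzero diagonals above the main one, so truncating
them produces an error of bounded rank.

The plan of the proof has a parallel in the paper of Donin \cite{D}, which extends
Fedosov's construction \cite{F} to Poisson brackets on abstract algebras and
fields. There every element is replaced by a series in a completed Weyl algebra
that begins with its classical value. The leading operator in the equation to
be solved has constant coefficients and is exact, and the solution is obtained
by iteration along the filtration. Here the analogous steps are Proposition
\ref{emb}, Proposition \ref{exact} and Theorem \ref{root}. The additional
difficulty is that the leading part of our equation need not be linear. It is
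handled in Section \ref{Sext} with Newton polygons. The idea of solving
noncommutative equations in series of Weyl type is due to Makar-Limanov
\cite{ML}.

\section{Weyl algebra and its embeddings}

Until Section \ref{Srank} the field $k$ is algebraically closed, $p\ge0$ is its
characteristic, and $k_0$ is its prime field. Tensor products are taken over
$k$.

If $p=0$, put $K=k[\zeta_0]$ and $\zeta=\zeta_0$. If $p>0$, put
$K=k[\zeta_0,\zeta_1,\dots]$ and regard $\zeta=(\zeta_0,\zeta_1,\dots)$ as a Witt
vector. In both cases let $\sigma$ be the automorphism of $K$ given by
$$\sigma(\zeta)=\zeta+1 .$$
Write $K_r=k[\zeta_0,\dots,\zeta_{r-1}]$. For $p=0$ we always take $r=1$.

We need only the basic properties of Witt vectors \cite[Ch.~II, \S6]{S}. The
$i$-th coordinate of a sum or a product is an integral polynomial in the
coordinates of index at most $i$. For $\xi+\eta$ it equals $\xi_i+\eta_i$ plus a
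polynomial in the coordinates of smaller index. The shift $V$ is additive, one
has $\xi=(\xi_0,\dots,\xi_{r-1},0,\dots)+V^r(\xi_r,\xi_{r+1},\dots)$, and
$p^r=V^r(1)$ in characteristic $p$. Hence, for $p>0$,
\begin{equation}\label{witt}
\sigma^{p^r}\mbox{ fixes }K_r\mbox{ and adds $1$ to the Witt vector }
(\zeta_r,\zeta_{r+1},\dots).
\end{equation}

We order the exponents of monomials $\zeta^\mu$ by setting $\mu<\mu'$ if
$\mu_i<\mu'_i$ at the last index where they differ. This is a well-ordering
compatible with addition, and
\begin{equation}\label{triang}
\sigma^{i}(\zeta^\mu)=\zeta^\mu+\mbox{lower monomials},\qquad i\in\mathbb Z .
\end{equation}

Let $A=\bigoplus_{i\in\mathbb Z}Kt^i$ be the algebra with the relations
$tc=\sigma(c)t$, $c\in K$, and let $A_r=\bigoplus K_rt^i$. It is graded by the
{\em $t$-degree}. For $p=0$ it is the Weyl algebra with $t$ inverted, where
$\zeta=-t\,d/dt$. Thus it quantizes the bracket $\{t,\zeta\}=t$. For an element
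$u$ of any algebra containing $A$ we put
$$\Delta u=tut^{-1}-u .$$
On $K$ this is $\sigma-1$, and $\Delta(ut^i)=(\Delta u)t^i$.

\begin{proposition}\label{exact}
The operator $\Delta:K\to K$ is surjective. It is also surjective on the
polynomials with coefficients in $k_0$.
\end{proposition}
\Proof For $p=0$ it lowers the degree of a nonconstant polynomial by exactly
one. For $p>0$ and $c\in K_r$ we get from (\ref{witt}) that
$\Delta^{p^r}(c\zeta_r)=(\sigma^{p^r}-1)(c\zeta_r)=c$. \eop

By an {\em embedding} we mean an injective $k$-algebra homomorphism
$\theta:A_r\to A$ such that $\theta(t)=t^a$ for some $a\ge1$.

\begin{proposition}\label{emb}
a) For each $a\ge1$ there is an injective endomorphism $\theta_a$ of $A$ with
$\theta_a(t)=t^a$ and $\theta_a(K)\subset K$. If $a\ne0$ in $k$, it is given by
$\theta_a(\zeta)=a^{-1}\zeta$ and preserves every $K_r$.

b) Let $a\ge1$ be nonzero in $k$. Let $b=(b_0,\dots,b_{r-1})$ consist of
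positive integers, divisible by $p^r$ if $p>0$. Then there is an embedding
$\theta:A_r\to A$ with
$$\theta(t)=t^a,\qquad \theta(\zeta)=U+a^{-1}\zeta,\qquad
U=(t^{-b_0},\dots,t^{-b_{r-1}}),$$
where for $p>0$ the Witt vectors have length $r$. If each $b_i$ is large enough
compared with the preceding ones, then
\begin{equation}\label{lead}
\theta(\zeta^\mu t^i)=t^{\,ai-b\cdot\mu}+\mbox{terms of higher $t$-degree}.
\end{equation}
\end{proposition}
\Proof a) We need an injective endomorphism of $K$ with
$\sigma^a\theta_a=\theta_a\sigma$. If $a\ne0$ in $k$, the automorphism
$\zeta\mapsto a^{-1}\zeta$ has this property. For $a=p$ take
$\zeta_i\mapsto\zeta_{i+1}$ and use (\ref{witt}). Composing these maps gives
the general case.

b) The formulas $\psi(t)=t$, $\psi(\zeta)=\zeta+aU$ define an automorphism of
$A_r$. Indeed, conjugation by $t$ adds $1$ to $\zeta+aU$. For $p>0$ the sum
makes sense and its coordinates commute, since $t^{p^r}$ is central in $A_r$.
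The inverse is $\zeta\mapsto\zeta-aU$. Put $\theta=\psi\theta_a$. Then
$\theta(\zeta_i)$ is $t^{-b_i}$ plus a polynomial of bounded degree in the
$t^{-b_j}$, $j<i$, with coefficients in $K$. This gives (\ref{lead}). \eop

\noindent{\bf Remark.} The embedding in b) is the Taylor expansion about the
point $U$, whose coordinates commute with $t$. It plays the part of the flat
sections in \cite{F} and \cite{D}.

\section{Completed Weyl algebra and matrices}

Let $\Ah$ be the completion of $A$ consisting of the series
$\sum_{i\ge i_0}c_it^i$, $c_i\in K$. Let $M$ be the space of formal sums
$\sum_{j\ge j_0}\lambda_j{\bf e}_j$, $\lambda_j\in k$, and let $M_j$ be the
subspace of sums involving only indices $\ge j$. Denote by $\chi:K\to k$ the
evaluation at $\zeta=0$. The formulas
$$t\,{\bf e}_j={\bf e}_{j+1},\qquad c\,{\bf e}_j=\chi(\sigma^{-j}c)\,{\bf e}_j$$
make $M$ an $\Ah$-module. For $x\in\Ah$ let $[x]_N$ be the block of its matrix
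formed by the rows and columns $1,\dots,N$.

\begin{proposition}\label{trunc}
Let $q\ge0$, and suppose that $x_1,\dots,x_n\in\Ah$ contain no powers of $t$
below $t^{-q}$. If $f$ is a noncommutative polynomial over $k$ of degree at
most $D$, then for all $N$
$$\rk\Bigl(f([x_1]_N,\dots,[x_n]_N)-[f(x_1,\dots,x_n)]_N\Bigr)\le2Dq .$$
\end{proposition}
\Proof Each $x_i$ maps $M_j$ into $M_{j-q}$. Apply a word of length at most $D$
to ${\bf e}_j$, where $Dq<j\le N$. All intermediate vectors lie in $M_1$, so the
truncations discard only vectors in $M_{N+1}$. The remaining letters carry
these into $M_{N+1-Dq}$. Therefore the difference of the two matrices vanishes
outside the first $Dq$ columns and the last $Dq$ rows. \eop

\section{Polynomials and Newton polygons}

Let $\Az$ be the free product of $A$ and $k[z]$ over $k$. Its elements are
finite sums $g=\sum_jg_j$, where $g_j$ is a sum of words $u_0zu_1z\cdots zu_j$
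with $u_i\in A$. We identify $g_j$ with an element of $A^{\otimes(j+1)}$.
Embeddings act on polynomials through their coefficients.

For a nonzero $u\in A^{\otimes(j+1)}$ let $v(u)$ be the least total $t$-degree
occurring in $u$, and let $\ini u$ be the component of that degree. Let
$\nu(u)$ be the greatest sum $\mu^{(0)}+\dots+\mu^{(j)}$ among the basis tensors
$\zeta^{\mu^{(0)}}t^{i_0}\otimes\dots\otimes\zeta^{\mu^{(j)}}t^{i_j}$ occurring
in $u$. We put $v(0)=\infty$.

For $\rho\in\mathbb Q$ let $\ini_\rho g$ be the sum of the $\ini g_j$ over those
$j$ for which $v(g_j)+j\rho$ is minimal. We call $j$ a {\em vertex} of $g$ if for
some $\rho$ it is the only such index. The vertices correspond to the corners of
the Newton polygon, the lower convex hull of the points $(j,v(g_j))$. The lowest
and the highest $z$-degree in any $\ini_\rho g$ are vertices.

If $\rho\in\mathbb Z$ and $\beta\in Kt^\rho$, the translation $z\mapsto z+\beta$
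is an automorphism preserving the grading in which $\deg t=1$ and
$\deg z=\rho$. Hence
\begin{equation}\label{transl}
\ini_\rho\bigl(g(z+\beta)\bigr)=(\ini_\rho g)(z+\beta).
\end{equation}

We say that a polynomial has {\em constant coefficients} if it lies in
$k[t^{\pm1}]\langle z\rangle$. A form $F$ of degree $j$ in $z$ with constant
coefficients is the same as a Laurent polynomial $F[T_0,\dots,T_j]$, by the rule
$$t^{i_0}zt^{i_1}\cdots zt^{i_j}\ \longleftrightarrow\
T_0^{i_0}T_1^{i_1}\cdots T_j^{i_j}.$$
The substitution $z\mapsto\Delta z$ multiplies this Laurent polynomial by
$\prod_{i=1}^j(T_{i-1}T_i^{-1}-1)$, so it is injective on polynomials with
constant coefficients. We put $\varepsilon(F)=F[1,\dots,1]$.

The endomorphism $\theta_a$ multiplies all $v(g_j)$ by $a$ and so preserves the
vertices. For the embeddings of Proposition \ref{emb}~b) we always choose
$b_0\ll\dots\ll b_{r-1}\ll a$, each number being sufficiently large compared
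with the preceding ones. Then on any finite set of pairs $(i,\mu)$ given in
advance we have
\begin{equation}\label{order}
ai-b\cdot\mu<ai'-b\cdot\mu'\quad\Longleftrightarrow\quad
i<i',\ \mbox{ or }\ i=i'\mbox{ and }\mu>\mu' .
\end{equation}

\begin{proposition}\label{const}
Let $g$ have coefficients in $A_r$, and let $\theta$ be chosen as above. Then
for every $g_j\ne0$ the form $\ini\theta(g_j)$ has constant coefficients, and
$$v(\theta(g_j))=a\,v(g_j)-b\cdot\nu(\ini g_j).$$
If $\ini g_j$ already has constant coefficients, then
$\ini\theta(g_j)=\theta(\ini g_j)$. Every vertex of $g$ is a vertex of
$\theta(g)$.
\end{proposition}
\Proof By (\ref{lead}) the image of a basis tensor begins with a tensor product
of powers of $t$. By (\ref{order}) these products are distinct for the distinct
basis tensors occurring in $g_j$, so they do not cancel. Also by (\ref{order}),
the products of least degree come from the terms of $\ini g_j$ with the greatest
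total exponent. This proves the assertions about $\theta(g_j)$. A vertex is
defined by finitely many strict inequalities. They are preserved because
$v(\theta(g_j))/a$ is as close to $v(g_j)$ as we wish. \eop

\section{Extremal polynomials}\label{Sext}

Fix $f\in\Az$ of degree $d\ge1$ in $z$. Let $\cS$ be the set of all polynomials
\begin{equation}\label{class}
g(z)=\theta(f)(zt^i+\beta)\,t^j,\qquad i,j\in\mathbb Z,\quad\beta\in A,
\end{equation}
where $\theta$ is an embedding defined on the coefficients of $f$. They all have
degree $d$. The set $\cS$ is stable under translations and under
$g(z)\mapsto g(zt^i)t^j$. It is also stable under the maps of Proposition
\ref{emb}, with $r$ taken so large that $A_r$ contains $\beta$ and the image of
$\theta$.

If some $g\in\cS$ has $g_0=0$, then $\beta$ is a root of $\theta(f)$. Until
Theorem \ref{root} we assume that this does not happen:
\begin{equation}\label{H}
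g_0\ne0\quad\mbox{for all }g\in\cS .
\end{equation}

Let $e$ be the least positive integer that is a vertex of some element of $\cS$.
It exists because $d$ is a vertex of $f$. We call $g\in\cS$ {\em extremal} if $e$
is one of its vertices. The first edge of its Newton polygon then runs from $0$
to $e$. We define the {\em slope} and the {\em edge polynomial} of $g$ by
$$\rho=\frac{v(g_0)-v(g_e)}{e},\qquad R=\ini_\rho g=R_0+\dots+R_e .$$
Here $R_0=\ini g_0$ and $R_e=\ini g_e$. For $R_j\ne0$ we write $\nu_j=\nu(R_j)$.

An extremal $g$ is {\em normalized} if $v(g_0)=v(g_e)=0$. In that case $R$ has
$t$-degree $0$, and all other terms of $g$ have $t$-degree at least $1$. If
$\rho\in\mathbb Z$, then $g(zt^\rho)t^{-v(g_0)}$ is normalized.

\begin{lemma}\label{move}
Let $g$ be extremal, $\rho\in\mathbb Z$ and $\beta\in Kt^\rho$. Then
$g(z+\beta)$ is extremal with the same $R_e$. If $R(\beta)\ne0$, it has slope
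$\rho$ and edge polynomial $R(z+\beta)$. If $R(\beta)=0$, its slope is greater
than $\rho$, and $R(z+\beta)=R_e(z)$.
\end{lemma}
\Proof Use (\ref{transl}). The highest form of $R(z+\beta)$ is $R_e$, so $e$ is a
vertex of $g(z+\beta)$. If $R(\beta)=0$, the lowest $z$-degree in $R(z+\beta)$ is
a positive vertex, and it must equal $e$. \eop

\begin{lemma}\label{shift}
Let $g$ be normalized, let $a>db>0$ be integers, and let $\beta\in Kt^{-b}$. Then
$h=\theta_a(g)(z+\beta)$ is extremal, $\ini h_e=\theta_a(R_e)$, and
$$h=\theta_a(R)(z+\beta)+\mbox{terms of positive $t$-degree}.$$
\end{lemma}
\Proof The terms of $g-R$ contribute terms of $t$-degree at least $a-db>0$. This
gives both formulas. Moreover, $\ini_{-b}\theta_a(g)=\theta_a(R_e)$, so $e$ is a
vertex of $h$ by (\ref{transl}). \eop

We call $R_e$ {\em regular} if
\begin{equation}\label{reg}
R_e(z)=F(\Delta^mz),\qquad m\ge0,
\end{equation}
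where $F$ has constant coefficients and $\varepsilon(F)\ne0$. Normalization
preserves this property and the number $\varepsilon(F)$.

\begin{proposition}\label{power}
Let $g$ be extremal, with integral slope $\rho$ and with $R$ having constant
coefficients. Then $R_e$ is regular, and $R(z)=R_e(z-\beta)$ for some
$\beta\in Kt^\rho$.
\end{proposition}
\Proof We may assume that $g$ is normalized. Write $R(z)=G(\Delta^mz)$, where
$G=G_0+\dots+G_e$ has constant coefficients and $m$ is maximal. By maximality,
some $G_j[T_0,\dots,T_j]$ is not divisible by some $T_{i-1}-T_i$.

Suppose that $\varepsilon(G_j)=0$ for all $j\ge1$. By Proposition \ref{exact}
there is $\kappa\in K$ with $\Delta^m\kappa=1$. Apply Lemma \ref{shift} with
$a>d$, $b=1$ and $\beta=\theta_a(\kappa)t^{-1}$. Putting
$\Delta_au=t^aut^{-a}-u$, we have $\Delta_a^m\beta=t^{-1}$, and therefore
$$\theta_a(R)(z+\beta)=\theta_a(G)(w+t^{-1}),\qquad w=\Delta_a^mz .$$
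The term free of $w$ is $\sum_j\varepsilon(G_j)t^{-j}=R_0$. The part of
$t$-degree $-1$ is obtained by replacing one $w$ with $t^{-1}$. Doing so in the
$i$-th place of $\theta_a(G_j)$ gives the Laurent polynomial
$$T_{i-1}^{-1}\,G_j[T_0^a,\dots,T_{i-1}^a,T_{i-1}^a,\dots,T_{j-1}^a].$$
At least one of these is nonzero. They cannot cancel, since for a fixed $j$ and
different $i$ their exponents differ modulo $a$. The substitution
$w=\Delta_a^mz$ is injective, as for $\Delta$. So the polynomial $h$ of Lemma
\ref{shift} has a term of negative $t$-degree, while $v(h_0)=0$ and
$v(h_j)\ge0$ for $j\ge e$. Then $\ini_0h$ gives a vertex strictly between $0$
and $e$, which is impossible.

Hence $\sum_j\varepsilon(G_j)X^j$ is nonconstant and has a root $\lambda\in k$.
We get $R(\lambda\kappa)=G(\lambda)=0$. By Lemma \ref{move},
$R(z)=R_e(z-\lambda\kappa)$. At $z=0$ this reads
$R_0=(-\lambda)^e\varepsilon(G_e)$, so $\varepsilon(G_e)\ne0$. \eop

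Next we allow the lower forms of $R$ to have arbitrary coefficients.

\begin{proposition}\label{divis}
Let $g$ be extremal, and suppose that $R_e\in k[t^{\pm l}]\langle z\rangle$ for
some $l\ge1$. Then

a) $e\nu_j\le(e-j)\nu_0$ whenever $R_j\ne0$;

b) either $\rho\in l\mathbb Z$ and $\nu_0=0$, or $R_{e-1}\ne0$ and
$\nu_0=e\nu_{e-1}$.
\end{proposition}
\Proof Put $g'=\theta_e(\theta(g))$, with $\theta$ from Proposition \ref{const}.
Then $g'$ is extremal, its edge polynomial $R'$ has constant coefficients, and
$$v(g'_j)=ea\,v(g_j)-e\,b\cdot\nu(\ini g_j).$$
Since $\nu_e=0$, the slope of $g'$ is the integer $\rho'=ea\rho-b\cdot\nu_0$. For
$R_j\ne0$ the inequality $v(g'_j)+j\rho'\ge v(g'_0)$ becomes
$e\,b\cdot\nu_j\le(e-j)\,b\cdot\nu_0$. By (\ref{order}) this proves a).

Put $L=eal$, so that $R'_e\in k[t^{\pm L}]\langle z\rangle$. Suppose first that
$L$ divides $\rho'$. As $e\rho\in\mathbb Z$ and $0\le b\cdot\nu_0<a$, we get
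$\nu_0=0$, and then $\rho\in l\mathbb Z$.

Suppose now that $L$ does not divide $\rho'$. By Proposition \ref{power},
$R'(z)=R'_e(z-\beta)$ with $\beta\in Kt^{\rho'}$. Thus
$$R'_{e-1}=-\sum_{i=1}^eR'_e(z,\dots,\beta,\dots,z),$$
where $\beta$ replaces the $i$-th letter $z$ in each word. No summand is zero,
for at $z=\beta$ it becomes $R'_e(\beta)=\pm R'_0$. In the $i$-th summand the
tensor factor with number $i-1$ has degree $\rho'$ modulo $L$, and the other
factors have degree $0$ modulo $L$. So the summands do not cancel, and
$R'_{e-1}\ne0$. Consequently $v(g'_{e-1})=v(g'_e)+\rho'$. By (\ref{order}) this
means that $v(g_{e-1})=v(g_e)+\rho$ and $e\nu(\ini g_{e-1})=\nu_0$, which is the
second alternative. \eop

\begin{proposition}\label{invar}
Let $g$ be normalized, with $R_e$ regular as in (\ref{reg}). Then
$R(c+\kappa)=R(c)$ for all $c,\kappa\in K$ such that $\Delta^m\kappa=0$.
\end{proposition}
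\Proof If $R(c)=0$, Lemma \ref{move} gives $R(c+\kappa)=R_e(\kappa)=0$. Otherwise
we replace $g$ by $g(z+c)$ and assume that $c=0$. It suffices to show that
$R_j(\kappa)=0$ for all $j\ge1$. Suppose this fails for some $j$.

We can choose $a>db>0$ so that $\beta=\theta_a(\kappa)t^{-b}$ satisfies
\begin{equation}\label{nonzero}
\theta_a(R_j)(\beta)\ne0 .
\end{equation}
Indeed, for $p>0$ let $A_r$ contain $\kappa$ and the coefficients of $R$, and take
$b=p^r$ and $a$ prime to $p$. Then $t^{-b}$ is central in $A_r$, and the left side
of (\ref{nonzero}) equals $\theta_a(R_j(\kappa))t^{-jb}$. For $p=0$ take $b=1$
and move the factors $t^{-1}$ to the right by the rule
$$t^{-1}\theta_a(u(\zeta))=\theta_a\bigl(u(\zeta-1/a)\bigr)t^{-1},\qquad u\in K.$$
The left side becomes $\theta_a(P(\zeta,1/a))t^{-j}$, where $P$ is a polynomial in
two variables, independent of $a$, with $P(\zeta,0)=R_j(\kappa)$. So it is
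nonzero for all large $a$.

Let $h$ be the extremal polynomial of Lemma \ref{shift}. Since
$\Delta_a^m\beta=0$, the translation by $\beta$ leaves $\theta_a(R_e)$ unchanged.
Together with (\ref{nonzero}) this gives
$$v(h_e)=0,\qquad v(h_{e-1})\ge0,\qquad -eb<v(h_0)<0 .$$
The slope of $h$ therefore lies strictly between $-b$ and $0$. It does not belong
to $a\mathbb Z$, and $h_{e-1}$ does not contribute to the edge polynomial. This
contradicts Proposition \ref{divis}~b), applied to $h$ with $l=a$. \eop

\section{Solution of the equation}

We keep the notation of Section \ref{Sext}. Inverting $\Delta$ raises the
exponents of monomials. The following lemma shows that this does not affect
our estimates.

\begin{lemma}\label{estim}
Let $g$ be normalized, with $R_e$ regular as in (\ref{reg}), and let $\kappa\in K$
satisfy $\Delta^m\kappa=\zeta^\mu$. If $R_j\ne0$, all monomials of $R_j(\kappa)$
have exponents at most $\nu_j+j\mu$. The coefficient of $\zeta^{e\mu}$ in
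$R_e(\kappa)$ is $\varepsilon(F)$.
\end{lemma}
\Proof Move all powers of $t$ in $R_j(c)$, $c\in K$, to the right. Only finitely
many shifts $\sigma^ic$ occur. Hence, for suitable $s$ and $l\ge m$,
$$R_j(c)=\Phi_j(u_0,\dots,u_l),\qquad u_i=\Delta^i\sigma^{-s}c,$$
where $\Phi_j$ is a commutative form of degree $j$ over $K$. By (\ref{triang}) its
coefficients involve only exponents at most $\nu_j$.

We claim that $\Phi=\sum_j\Phi_j$ does not involve $u_0,\dots,u_{m-1}$. Choose
$\kappa_i\in K$ with $\kappa_0=1$ and $\Delta\kappa_{i+1}=\kappa_i$. For
$c=\sigma^s\sum_{i\le l}\lambda_i\kappa_i$, $\lambda_i\in k$, we have
$$u_i=\lambda_i+\lambda_{i+1}\kappa_1+\dots+\lambda_l\kappa_{l-i}.$$
This is an invertible triangular change of variables over $K$. By Proposition
\ref{invar} the value $R(c)$ is independent of $\lambda_0,\dots,\lambda_{m-1}$.
As $k$ is infinite, $\Phi$ is a polynomial in $\lambda_m,\dots,\lambda_l$, and so
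in $u_m,\dots,u_l$.

For $c=\kappa$ the elements $u_m,\dots,u_l$ involve only exponents at most $\mu$,
which gives the first assertion. The second follows from
$R_e(\kappa)=F(\zeta^\mu)$ and (\ref{triang}). \eop

Let $B$ be a $k_0$-subalgebra of $k$. We say that an element of $\Az$ or $\Ah$ is
{\em defined over} $B$ if the scalar coefficients of all its monomials lie in
$B$. Sums, products and substitutions preserve this property, since $\sigma$ is
defined over $k_0$. For $p>0$ let $B^{\rm perf}$ consist of the $\lambda\in k$ such
that $\lambda^{p^i}\in B$ for some $i$. For $p=0$ put $B^{\rm perf}=B$.

\begin{proposition}\label{edge}
Let $g$ be extremal, with $R_e$ regular as in (\ref{reg}). Then
$\rho\in\mathbb Z$, and $R(\beta)=0$ for some $\beta\in Kt^\rho$. If $g$ is defined
over an algebra $B=B^{\rm perf}$ containing $\varepsilon(F)^{-1}$, then $\beta$ can
be chosen over $B$.
\end{proposition}
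\Proof Both alternatives of Proposition \ref{divis}~b), with $l=1$, give
$\rho\in\mathbb Z$. So we may assume that $g$ is normalized. The same proposition
shows that $\nu_0=e\mu$ for some exponent $\mu$, and that $\nu_j\le(e-j)\mu$.
Choose $\kappa\in K$ over $k_0$ with $\Delta^m\kappa=\zeta^\mu$. By Lemma
\ref{estim},
$$R(\lambda\kappa)=\Pi(\lambda)\,\zeta^{e\mu}+\mbox{lower monomials},
\qquad\lambda\in k,$$
where $\Pi$ is a polynomial of degree $e$ with leading coefficient
$\varepsilon(F)$. Let $\lambda$ be a root of $\Pi$, and put
$\widetilde R(z)=R(z+\lambda\kappa)$.

By Lemma \ref{move} there are two cases. Either $\widetilde R=R_e$, and we have
found a root of $R$. Or $\widetilde R$ is the edge polynomial of the normalized
polynomial $g(z+\lambda\kappa)$, which has the same $R_e$ and has
$\widetilde\nu_0<\nu_0$. In the second case we repeat the step. The exponents are
well-ordered, so the process stops.

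It remains to check that $\lambda\in B$ at each step. In the second case
Proposition \ref{divis}~a) gives $\widetilde\nu_j<(e-j)\mu$ for $j<e$. Hence, by
Lemma \ref{estim}, in both cases the coefficient of $\zeta^{e\mu}$ in
$\widetilde R(\lambda'\kappa)$ is $\varepsilon(F)\lambda'^{\,e}$ for all
$\lambda'\in k$. Thus
$$\Pi(X)=\varepsilon(F)(X-\lambda)^e,\qquad \Pi\in B[X].$$
For $p=0$ the coefficient of $X^{e-1}$ shows that $\lambda\in B$. For $p>0$ let
$p^i$ be the highest power of $p$ dividing $e$. The coefficient of $X^{e-p^i}$
shows that $\lambda^{p^i}\in B$, so again $\lambda\in B$. \eop

We now drop the assumption (\ref{H}).

\begin{theorem}\label{root}
Let $f\in\Az$ have positive degree in $z$. Then there are an embedding $\theta$
and an element $y\in\Ah$ such that $\theta(f)(y)=0$. One can choose $y$ defined
over $B^{\rm perf}$ for a finitely generated $k_0$-subalgebra $B\subset k$.
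\end{theorem}
\Proof If (\ref{H}) fails, some $\theta(f)$ has a root in $A$, and we are done.
Assume (\ref{H}). Take any extremal polynomial, and apply to it the embedding of
Proposition \ref{const} followed by $\theta_e$. We obtain an extremal $g$ with
integral slope whose edge polynomial has constant coefficients. By Proposition
\ref{power} its form $R_e=F(\Delta^mz)$ is regular. Let $B$ be generated by
$\varepsilon(F)^{-1}$ and by the scalar coefficients of $g$ and of the element
$\beta$ in (\ref{class}).

Put $g^{(1)}=g$. Suppose that $g^{(s)}$ is extremal, is defined over
$B^{\rm perf}$, and has the same $R_e$. By Proposition \ref{edge} its slope
$\rho_s$ is an integer, and its edge polynomial has a root
$\beta_s\in Kt^{\rho_s}$ over $B^{\rm perf}$. Put
$g^{(s+1)}(z)=g^{(s)}(z+\beta_s)$. By Lemma \ref{move} it has the same three
properties, and $\rho_{s+1}>\rho_s$.

The series $y'=\sum_s\beta_s$ therefore converges in $\Ah$, and
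$$v\bigl(g(\beta_1+\dots+\beta_s)\bigr)=v(g_e)+e\rho_{s+1}\longrightarrow\infty .$$
So $g(y')=0$. In the notation of (\ref{class}), $y=y't^i+\beta$ is the required
root. \eop

\section{Values of bounded rank}\label{Srank}

\begin{theorem}\label{main}
For every $D\ge1$ and every characteristic $p\ge0$ there is a number $C$ with the
following property. Let $k$ be a perfect field of characteristic $p$, and let
$f\in k\langle x_1,\dots,x_n\rangle$ be nonconstant of degree at most $D$. Then for
every $N$ there are $X_1,\dots,X_n\in M_N(k)$ such that
$$\rk f(X_1,\dots,X_n)\le C .$$
\end{theorem}
\Proof A nonconstant monomial of $f$ involves at most $D$ variables. Setting the
others equal to zero, we may assume that $n=D$.

Form $\Ah$ over an algebraic closure of $k$. We say that $f$ {\em admits} the pair
$(q,s)$ if it has a zero in $\Ah^{\,n}$ that contains no powers of $t$ below
$t^{-q}$ and is defined over an extension $k'/k$ of degree at most $s$. In this
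case Proposition \ref{trunc} gives matrices over $k'$ of any size on which $f$ has
rank at most $2Dq$. Regard them as matrices over $k$, and add fewer than $s$ zero
rows and columns to reach the size $N$. We obtain $r_N(f)\le(2Dq+1)s$. So it
suffices to find one pair admitted by all $f$ over all $k$.

The nonconstant polynomials of degree at most $D$ in $n$ variables are
parametrized by an open subset of an affine space over $k_0$. By Noetherian
induction it is enough to find a pair that works on a dense open subset of a given
irreducible closed subvariety. Let ${\rm Spec}\,B_0$ be a nonempty affine open
subset of this subvariety, $\Omega$ an algebraic closure of the fraction field of
$B_0$, and $f$ the corresponding generic polynomial over $B_0$.

The substitution $x_i\mapsto t^iz$ sends distinct words to distinct words. Hence
$f(tz,t^2z,\dots,t^nz)$ has positive degree in $z$. Theorem \ref{root}, applied over
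$\Omega$, gives $a\ge1$ and a series $y$ with
\begin{equation}\label{zero}
f(t^ay,t^{2a}y,\dots,t^{na}y)=0 .
\end{equation}
Here $y$ is defined over $B^{\rm perf}$ for a finitely generated algebra $B$, and we
may assume that $B_0\subset B\subset\Omega$. Choose $q\ge0$ so that $y$ contains no
powers of $t$ below $t^{-q}$.

The generators of $B$ are algebraic over the fraction field of $B_0$. After
inverting a nonzero element of $B_0$, the algebra $B$ is therefore generated as a
$B_0$-module by a finite number $s$ of elements. Then every homomorphism
$B_0\to k$ extends to a homomorphism $B\to k'$ with $[k':k]\le s$. Since $k$ is
perfect, so is $k'$, and the homomorphism extends to $B^{\rm perf}$. Applying it to
the coefficients in (\ref{zero}), we see that the polynomial given by any $k$-point
of ${\rm Spec}\,B_0$ admits $(q,s)$. The theorem is proved. \eop

\noindent{\bf Remarks}

a) The constant $C$ cannot be replaced by zero, as the example in the
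Introduction shows. Our proof gives no explicit value for it, because $e$ was
defined as a minimum over an infinite set.

b) Rowen and Vishne \cite{RV} also ask for diagonal values of $f$ with all but a
bounded number of entries prescribed. We do not settle this stronger question.
Corollary \ref{cyclic} below is a statement of that kind for the rank distance.

\begin{corollary}
Over an arbitrary field $k$, every nonconstant noncommutative polynomial $f$
satisfies $r_N(f)/N\to0$ as $N\to\infty$.
\end{corollary}
\Proof Apply Theorem \ref{main} over the algebraic closure of $k$, with a size
$N_0$. The matrices are defined over an extension of some finite degree $s$. Over
$k$ they have size $sN_0$, and the value of $f$ has rank at most $sC$. Taking direct
sums and adding zero rows and columns, we get $r_N(f)\le CN/N_0+sN_0$. Since $N_0$
is arbitrary, the assertion follows. \eop

\begin{corollary}\label{cyclic}
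Let $k$ be algebraically closed and $f$ nonconstant. There is a number $C'$,
depending only on $f$, with the following property. If all eigenspaces of
$Z\in M_N(k)$ have dimension at most $l$, then
$\rk(f(X_1,\dots,X_n)-Z)\le C'+l$ for some $X_i\in M_N(k)$.
\end{corollary}
\Proof Theorem \ref{root} for the polynomial $f(tz,\dots,t^nz)-t$ gives
$x_i\in\Ah$ with $f(x_1,\dots,x_n)=t^a$. By Proposition \ref{trunc}, $f$ has a value
at bounded rank distance from $J^a$, where $J=[t]_N$ is the nilpotent Jordan block.

The matrix $Z$ is similar to a direct sum of at most $l$ companion matrices, and
such a sum differs from $J$ in at most $l$ columns. The same holds for $J^a$, with
$a$ in place of $l$. Hence a conjugate of $J^a$ differs from $Z$ by a matrix of
rank at most $a+l$. It remains to note that the set of values of $f$ is invariant
under conjugation. \eop

\end{document}
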